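\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Double shuffle relations via a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the KZ associator satisfies the
regularized double shuffle relations, in the beta-factor form of
\cite{Markarian}. Termwise integration of the KZ equation writes the
projected associator as a telescoping series. Each partial sum
satisfies the relations exactly, with the beta function replaced by
a finite part of its Euler product. Neither asymptotics of harmonic
sums nor a comparison of two regularizations is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Multiple zeta values can be multiplied either as iterated integrals
or as nested sums. The regularized double shuffle relations
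\cite{Racinet,IKZ} express both rules through one series, the KZ
associator $A$. The first rule says that $A$ is group-like, and is
immediate from the differential equation. The second says that a
projection $A_Y$ is group-like for the harmonic coproduct, up to a
beta factor. Markarian \cite[Theorem~2]{Markarian} obtains this factor
from convolution of mixed Hodge modules, following the approach of
Deligne and Terasoma \cite{DT}. The aim of this note is to prove the
same theorem by calculus in one variable. The Hodge-theoretic results
of \cite{Markarian} are neither used nor reproved.

Several other proofs are known. Ihara, Kaneko and Zagier \cite{IKZ},
and Racinet \cite[Section~2]{Racinet} after Boutet de Monvel, expand
truncated harmonic sums in powers of $\log N$ and polylogarithms in
powers of $\log(1-z)$. They then compare the two expansions, keeping
track of the remainders. Costermans and Hoang Ngoc Minh
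\cite{CM}, \cite[Subsection~2.2]{Minh} work with generating series
and pass from the singular expansion at $z=1$ to the asymptotics of
Taylor coefficients; see also \cite{MarkarianMellin}.
Kaneko and Yamamoto \cite{KY} combine an identity for integrals over
posets with identities in the shuffle and harmonic algebras and the
two regularization maps. Seki \cite{Seki} uses a discretization of
iterated integrals, with estimates for the error terms.
Furusho \cite{Furusho} deduces the relations from the pentagon equation.

Our argument rests on one recurrence, satisfied by the Taylor
coefficients of the projected KZ solution. It is used twice.
It shows that the sums $H_N$ of these coefficients are group-like.
It also makes a series for $A_Y$, obtained from the fundamental
theorem of calculus, telescope to
\[
A_Y=\lim_{N\to\infty}\frac{N!}{(1+y_1)\cdots(N+y_1)}\,H_N .
\]
For each word, all terms to be integrated have the same sign, so
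this step requires no estimate. Applying the harmonic coproduct to
the right side gives the relations together with their beta factor
(Theorem~\ref{thm:double-shuffle}).

The intermediate formulas have been seen before. The expression of
$H_N$ as a product of group-like elements is taken from
\cite[Section~2]{Racinet}. The displayed limit is the theorem
``\`a la Abel'' of Costermans and Hoang Ngoc Minh, in the form given
in \cite[Subsection~2.2]{Minh}. The closest earlier calculation is
that of Kaneko, Xu and Yamamoto \cite[Proposition~2.3]{KXY}, based on
\cite{KY}. They reach the coefficients of our series
\eqref{eq:series} twice, once from each regularization, using poset
integrals on one side and a harmonic-product identity on the other.
Our contribution is the direct derivation in
Proposition~\ref{prop:limit}. There the one-line identity
\eqref{eq:telescope} does the work of the asymptotic comparison and
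of the combinatorics of words. No regularization map has to be
constructed, and even the convergence and the integral representation
of multiple zeta values are not assumed. The results used without
proof are the monotone convergence theorem, Euler's beta integral,
and the Euler--Gauss limit formula for $\Gamma$.

Section~1 fixes conventions and derives the recurrence.
Section~2 sums the series and proves the theorem.

\section{The projected KZ equation}

\subsection{The associator}
\label{subsec:associator}

Let $V=\mathbb C\langle\!\langle e_0,e_1\rangle\!\rangle$.
Tensor products are completed by degree. Limits, derivatives and
integrals are taken coefficient by coefficient. As each degree is
finite-dimensional, products and degree-preserving linear maps
commute with limits.

We recall the construction of \cite[Section~2]{Drinfeld}, with the
signs of \cite{Markarian}. On $0<z<1$ consider the equation
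\begin{equation}
G'=\left(\frac{e_0}{z}+\frac{e_1}{z-1}\right)G.
\label{eq:kz}
\end{equation}
The substitution $G=f(z)z^{e_0}$ turns it into
$f'=[e_0,f]/z+e_1f/(z-1)$. Integrating degree by degree gives a
solution $f$ holomorphic in $|z|<1$ with $f(0)=1$, because
$[e_0,f]$ vanishes at $0$ at each step. Let $\tilde f$ be $f$ with
the two letters exchanged. By the symmetry $z\mapsto1-z$, both
\[
G_0=f(z)z^{e_0},\qquad G_1=\tilde f(1-z)(1-z)^{e_1}
\]
solve \eqref{eq:kz}. They are characterized by $G_0z^{-e_0}\to1$ as
$z\to0$ and $G_1(1-z)^{-e_1}\to1$ as $z\to1$. Indeed, every solution
is $G_0C$ with $C$ constant, and $z^{e_0}Cz^{-e_0}$, whose
coefficients are polynomials in $\log z$, tends to $1$ only if $C=1$.
The same argument applies at $1$.

The KZ associator is the constant $A=G_1^{-1}G_0$. Since
$t\log^kt\to0$ as $t\to0$, we have $(1-z)^{-e_1}G_1\to1$ as $z\to1$.
Hence
\begin{equation}
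A=\lim_{z\to1}(1-z)^{-e_1}G_0(z).
\label{eq:associator}
\end{equation}

\subsection{The recurrence}
\label{subsec:recurrence}

Put $y_0=1$ and $y_k=-e_0^{k-1}e_1$ for $k\ge1$. The subalgebra
$W=\mathbb C\oplus Ve_1$ is the algebra of noncommutative series in
the free variables $y_1,y_2,\ldots$. We write $(g\,|\,w)$ for the
coefficient in $g\in W$ of a word $w$ in these variables.
The harmonic coproduct is the continuous algebra homomorphism
\[
\Delta_*:W\longrightarrow W\widehat\otimes W,\qquad
\Delta_*(y_k)=\sum_{i+j=k}y_i\otimes y_j .
\]

Let $g\mapsto g_Y$ be the projection of $V=W\oplus Ve_0$ onto $W$.
If $g$ has constant term $1$ and $h\in W$, then
\[
(hg)_Y=hg_Y,\qquad (e_0g)_Y=e_0(g_Y-1),\qquad (gz^{e_0})_Y=g_Y .
\]
Thus $L=(G_0)_Y=f_Y$ is holomorphic in $|z|<1$, with $L(0)=1$.
Projecting \eqref{eq:kz} and \eqref{eq:associator} gives
\begin{equation}
L'=\frac{e_0(L-1)}{z}+\frac{y_1L}{1-z},
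\qquad A_Y=\lim_{z\to1}(1-z)^{y_1}L(z).
\label{eq:projected}
\end{equation}
Write
\[
L(z)=\sum_{n\ge0}\ell_nz^n,\qquad H_n=\ell_0+\dots+\ell_n,
\qquad H_0=\ell_0=1.
\]
The coefficient of $z^{n-1}$ in the differential equation for $L$ is
the recurrence
\begin{equation}
n\ell_n=e_0\ell_n+y_1H_{n-1}\qquad(n\ge1).
\label{eq:recurrence}
\end{equation}

\begin{lemma}
\label{lem:group-like}
For $n\ge1$, the series $\ell_n$ has no constant term, all its
coefficients $(\ell_n\,|\,w)$ are nonnegative, and
$\Delta_*(H_n)=H_n\otimes H_n$.
\end{lemma}

\begin{proof}
Put
\[
T_n=1+(n-e_0)^{-1}y_1=\sum_{k\ge0}n^{-k}y_k .
\]
By \eqref{eq:recurrence}, $\ell_n=(T_n-1)H_{n-1}$, and so
$H_n=T_n\cdots T_1$. This proves the assertions about $\ell_n$.
The definition of $\Delta_*$ gives $\Delta_*(T_n)=T_n\otimes T_n$,
and the last assertion follows.
\end{proof}

\section{Double shuffle relations}

\subsection{Telescoping}
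\label{subsec:telescoping}

For $n\ge0$ put
\[
Q_n(u)=\prod_{k=1}^n\Bigl(1+\frac uk\Bigr)^{-1},
\qquad A_n=Q_n(y_1)H_n .
\]
In particular, $A_0=1$. Euler's beta integral reads
\begin{equation}
\int_0^1(1-z)^uz^{n-1}\,dz=\frac{Q_n(u)}{n}
\qquad(n\ge1,\ \operatorname{Re}u>-1).
\label{eq:euler}
\end{equation}
Expanding both sides at $u=0$, we may substitute $u=y_1$.

\begin{prop}
\label{prop:limit}
The series $A_N$ converge to $A_Y$ as $N\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:projected}, the function $(1-z)^{y_1}L(z)$ equals $1$
at $z=0$, tends to $A_Y$ as $z\to1$, and has derivative
\[
(1-z)^{y_1}\frac{e_0(L-1)}{z}
=\sum_{n\ge1}(1-z)^{y_1}z^{n-1}\,e_0\ell_n .
\]
This sum may be integrated over $(0,1)$ term by term. Indeed, write
a given word as $y_1^jw$, where $w$ does not begin with $y_1$.
Since $e_0y_k=y_{k+1}$ for $k\ge1$, Lemma~\ref{lem:group-like} shows
that $e_0\ell_n$ has nonnegative coefficients and contains no word
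beginning with $y_1$. The coefficient of $y_1^jw$ in the $n$th term
is therefore
\[
\frac{\log^j(1-z)}{j!}\,z^{n-1}\,(e_0\ell_n\,|\,w).
\]
After multiplication by $(-1)^j$ it is nonnegative for all $n$ and
$z$, so the monotone convergence theorem applies.
With \eqref{eq:euler} we obtain the convergent series
\begin{equation}
A_Y=1+\sum_{n\ge1}Q_n(y_1)\,\frac{e_0\ell_n}{n}.
\label{eq:series}
\end{equation}
By \eqref{eq:recurrence} and $\ell_n=H_n-H_{n-1}$, its $n$th term is
\begin{equation}
Q_n(y_1)\Bigl(H_n-\Bigl(1+\frac{y_1}{n}\Bigr)H_{n-1}\Bigr)
=A_n-A_{n-1}.
\label{eq:telescope}
\end{equation}
The partial sums of \eqref{eq:series} are thus the $A_N$.
\end{proof}

\subsection{The beta factor}
\label{subsec:beta}

Regard
\[
\mathcal B(a,b)=\frac{\Gamma(1+a)\Gamma(1+b)}{\Gamma(1+a+b)}
\]
as a power series in two commuting variables. Let $\Delta$ be the
coproduct on $V$ with $\Delta(e_i)=e_i\otimes1+1\otimes e_i$.

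\begin{theorem}[Double shuffle relations]
\label{thm:double-shuffle}
The KZ associator satisfies $\Delta(A)=A\otimes A$ and
\begin{equation}
\mathcal B(y_1\otimes1,1\otimes y_1)\,\Delta_*(A_Y)=A_Y\otimes A_Y .
\label{eq:double-shuffle}
\end{equation}
\end{theorem}

\begin{proof}
For $i=0,1$, both $\Delta(G_i)$ and $G_i\otimes G_i$ solve
\eqref{eq:kz} with residues $\Delta(e_0),\Delta(e_1)$, and they have
the same normalization at $z=i$. They coincide by the uniqueness
argument of Subsection~\ref{subsec:associator}.
Hence $\Delta(A)=A\otimes A$.

Put $a=y_1\otimes1$ and $b=1\otimes y_1$, so that
$\Delta_*(y_1)=a+b$. By Lemma~\ref{lem:group-like},
$\Delta_*(A_N)=Q_N(a+b)(H_N\otimes H_N)$. Therefore, for every $N$,
\begin{equation}
\mathcal B_N(a,b)\,\Delta_*(A_N)=A_N\otimes A_N,
\qquad
\mathcal B_N(a,b)=\frac{Q_N(a)Q_N(b)}{Q_N(a+b)}.
\label{eq:finite}
\end{equation}
The Euler--Gauss formula states that $N^uQ_N(u)\to\Gamma(1+u)$,
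uniformly near $u=0$ and hence coefficientwise.
Since $N^aN^b=N^{a+b}$, it gives $\mathcal B_N\to\mathcal B$.
Let $N\to\infty$ in \eqref{eq:finite} and apply
Proposition~\ref{prop:limit}.
\end{proof}

It remains to match this statement with the other customary forms of
the relations. The associator has no linear term, because $G_0$ and
$G_1$ have the same one, namely $e_0\log z+e_1\log(1-z)$.
A word not beginning with $y_1$ has the same coefficient in $A_N$ as
in $H_N=T_N\cdots T_1$. So for $k_1\ge2$,
Proposition~\ref{prop:limit} gives
\[
(A_Y\,|\,y_{k_1}\cdots y_{k_r})
=\sum_{n_1>\dots>n_r>0}\frac1{n_1^{k_1}\cdots n_r^{k_r}}
=\zeta(k_1,\ldots,k_r).
\]
By the Taylor expansion of $\log\Gamma(1+u)$, the correction factor of
\cite[Definition~3.2.1]{Racinet} is then
\[
E(u)=\exp\Bigl(\sum_{k\ge2}\frac{(-1)^{k-1}}{k}(A_Y\,|\,y_k)\,u^k\Bigr)
=\frac{e^{-\gamma u}}{\Gamma(1+u)},
\]
where $\gamma$ is Euler's constant. As
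$\mathcal B(a,b)=E(a+b)/(E(a)E(b))$, formula
\eqref{eq:double-shuffle} says exactly that $E(y_1)A_Y$ is
group-like for $\Delta_*$. This is Racinet's formulation, in the
letters $x_0=e_0$ and $x_1=-e_1$.

The description of the beta factor by abelianization, with which
\cite{Markarian} concludes, also holds before the limit.
Send $e_0,e_1$ to commuting variables $s,t$. Since
$T_n=(n-e_0)^{-1}(n-e_0-e_1)$, the image of $A_N$ is
\[
\prod_{n=1}^N\frac{n(n-s-t)}{(n-s)(n-t)}=\mathcal B_N(-s,-t).
\]
Letting $N\to\infty$ gives $(A_Y)^{\mathrm{ab}}(s,t)=\mathcal B(-s,-t)$.

\end{document}
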